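\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}\newcommand{\BT}{\mathbb{T}}\newcommand{\BH}{\mathbb{H}}
\newcommand{\BV}{\mathbb{V}}\newcommand{\bh}{\mathbf{h}}\newcommand{\bd}{\mathbf{d}}
\newcommand{\fh}{\mathfrak{h}}\newcommand{\CL}{\mathcal{L}}\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CK}{\mathcal{K}}\newcommand{\CE}{\mathcal{E}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}\newcommand{\vb}{{\bar v}}
\newcommand{\ur}{\mathrm{ur}}\newcommand{\ord}{\mathrm{ord}}\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Col}{\mathrm{Col}}\newcommand{\Log}{\mathrm{Log}}\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\HT}{\mathrm{HT}}\newcommand{\ES}{\mathrm{ES}}
\DeclareMathOperator{\cores}{cores}\DeclareMathOperator{\res}{res}

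\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Zeta elements for elliptic curves: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_{/\Q}$ be an elliptic curve with good reduction at an odd prime $p$, and let $L$ be an
imaginary quadratic field in which $p$ splits. Burungale, Skinner, Tian and Wan constructed an
integral class in the two-variable Iwasawa cohomology of $E$ over $L$ whose localisations at the two
primes above $p$ give two different $p$-adic $L$-functions. We give a short proof of their theorem,
for ordinary and for supersingular $p$.

The tame Atkin--Lehner operator splits the Tate lattice of the relevant CM Hida family. A properness
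argument places the Beilinson--Flach elements in that lattice, and a period computation in weight two
normalises the second reciprocity law. We do not use Kato's Euler system, the geometry of the
eigencurve, Rubin's main conjecture or Heegner points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elliptic curve over $\Q$ and an imaginary quadratic field in which $p$ splits give rise to two
$p$-adic $L$-functions of two variables, with disjoint ranges of interpolation. Burungale, Skinner,
Tian and Wan \cite{BSTW} showed that both come from one integral Galois cohomology class, a zeta
element in the sense of Kato. This is the central theorem of their paper, and it underlies their
results on Kobayashi's main conjecture and on the Birch and Swinnerton-Dyer formula. Our purpose is
to give a simpler proof of it.

\subsection{The zeta element}

\subsubsection{Setting}
Let $E_{/\Q}$ be an elliptic curve of conductor $N$, with newform $g$, and let $p\nmid 2N$ be a prime.
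If $p$ is supersingular we assume $a_p=0$, which is a restriction only for $p=3$. Put $T=T_pE$ and
$V=T[1/p]$. Fix embeddings of $\bar\Q$ in $\C$ and $\C_p$. Let $L$ be an imaginary quadratic field of
discriminant $-D$ such that
\begin{equation}\label{hyp}
(D,N)=1\quad\text{and}\quad (p)=v\vb\ \text{ with } v\ne\vb,
\end{equation}
where $v$ is induced by the $p$-adic embedding. Let $\Gamma_L$ be the Galois group of the
$\Z_p^2$-extension of $L$, and let $G_L$ act on $\Lambda=\Z_p[\![\Gamma_L]\!]$ by the inverse of the
tautological character. A superscript $\ur$ denotes completed extension of scalars to $W(\bar\F_p)$.

Let $\circ=\ord$ if $p$ is ordinary, and $\circ\in\{+,-\}$ otherwise. For $w\mid p$, Perrin-Riou's
regulator gives a Coleman map $\Col^\circ_w$ on $H^1(L_w,T\otimes\Lambda)$. Its kernel is the ordinary
or signed local condition $H^1_\circ(L_w,T\otimes\Lambda)$, on which there is a logarithm map
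$\Log_w^\circ$ (see \S\ref{s:reg}). Put
\[
H^1_{\mathrm{rel},\circ}(O_L[\tfrac1p],T\otimes\Lambda)
=\{z\in H^1(O_L[\tfrac1p],T\otimes\Lambda):\loc_\vb z\in H^1_\circ(L_\vb,T\otimes\Lambda)\}.
\]
Let $\CL_p^\circ(E_{/L})$ be the $p$-adic $L$-function which interpolates at characters of finite
order, and $\CL_p^{\Gr}(E_{/L})$ the Greenberg $p$-adic $L$-function (see \S\ref{s:L}).

\subsubsection{Main result}
The following is \cite[Thm.~1.14]{BSTW}, where our $T$ is written $T(1)$.

\begin{thm}\label{main}
For $E$, $p$ and $L$ as above, there is an element
$\CZ^\circ(E_{/L})\in H^1_{\mathrm{rel},\circ}(O_L[\frac1p],T\otimes\Lambda)$ such that
\[
\Col_v^\circ(\loc_v\CZ^\circ(E_{/L}))=\CL_p^\circ(E_{/L}),\qquad
\Log_\vb^\circ(\loc_\vb\CZ^\circ(E_{/L}))=\CL_p^{\Gr}(E_{/L}).
\]
\end{thm}

\begin{remark}\label{rem:main}\hfill
\begin{itemize}
\item[(i)] The maps $\Col$ and $\Log$ depend on a basis of a free module of rank one, so they are
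canonical only up to a unit. As in \cite{BSTW}, the equalities hold for suitable bases.
\item[(ii)] The further hypothesis $E[p](L)=0$ of \cite{BSTW} is not needed.
\item[(iii)] Like \cite{BSTW}, we start from Ohta's $\Lambda$-adic Eichler--Shimura theory and from
the reciprocity laws for Beilinson--Flach elements over $\Q$. The sources \cite{Oh,KLZ} assume
$p\ge5$, while \cite{LZ16} allows $p=3$. For $p=3$ we take the same extension of these inputs as
\cite{BSTW} does. It is attributed there to Cais \cite{Ca} and to work of Sangiovanni Vincentelli and
Skinner, and we do not reprove it. Our own arguments are the same for all odd $p$.
\end{itemize}
\end{remark}

\subsection{About the proof}
Let $\bh$ be the CM Hida family through the weight one Eisenstein series attached to the quadratic
character $\chi_L$. Its coefficient ring is an Iwasawa algebra $A$ in one variable, and its Galois
representation is induced from $G_L$. Closed and open modular curves define lattices
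$\BT\subset\BH$ in this representation, and the Beilinson--Flach element of $(g,\bh)$ has coefficients
in $T\otimes\BH$. Ohta's theory provides a vector $e\in\BT$, which generates the image of the ordinary
submodule, and a functional $\eta_\bh$ on the ordinary quotient. Let $c$ denote complex conjugation.
The passage from $\Q$ to $L$ rests on three facts.

\begin{thm}\label{three}\hfill
\begin{itemize}
\item[(a)] $\BT=Ae\oplus A\,ce$. In particular $\BT$ is induced from $G_L$.
\item[(b)] The Beilinson--Flach elements come from classes with coefficients in $\BT$.
\item[(c)] Up to a unit of $A^\ur$, $\eta_\bh(ce)^{-1}$ equals $\phi(D)h_L\,\CK$. Here $\phi$ is Euler's
function, $h_L$ is the class number, and $\CK$ is the anticyclotomic Katz $p$-adic $L$-function.
\end{itemize}
\end{thm}

The two characters of $G_L$ that occur in $\BT$ are congruent, so no Galois element separates them
integrally. For this reason the proof of (a) and (b) in \cite{BSTW} is indirect. It uses the
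structure of the eigencurve at irregular points of weight one, Kato's Euler system, Rohrlich's
non-vanishing theorems, and the Gross--Zagier and $p$-adic Waldspurger formulas for an auxiliary
newform. The counterpart of (c) is deduced from results of Hida--Tilouine and Rubin's main conjecture.

We separate the two characters geometrically. The Atkin--Lehner operator $w_D$ is an automorphism of
the whole modular tower. On $\BT$ it commutes with $G_L$ and anticommutes with $c$, so it splits $\BT$.
A few lines of commutative algebra show that $e$ generates its summand, which gives (a). For (b), the
curve that supports a Beilinson--Flach element is finite over the first modular curve, so it stays
closed when the second is compactified. For (c), the weight two members of $\bh$ come from a CM elliptic
curve. Both sides can therefore be evaluated at infinitely many points.

In the supersingular case we obtain the signed classes integrally from a three-term norm relation. If
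$E[p]$ is reducible, the construction first gives the theorem for the lattice coming from $Y_1(N)$,
which is the lattice used in the body of \cite{BSTW}. To reach the other curves in the isogeny class, and
only there, we use the vanishing of a $\mu$-invariant \cite{Gi,OV}.

\subsection{Related results}
The plan of specialising Beilinson--Flach elements along a CM family goes back to
Lei--Loeffler--Zerbes and to Wan \cite{Wan}. The reduction to Theorem~\ref{three} is that of
\cite{BSTW}. Their analysis of the lattice is an input to the higher weight results of
Castella--Liu--Wan \cite{CLW}, which Xu \cite{Xu} follows in the ordinary case. Burungale and
Sangiovanni Vincentelli \cite{BSV} construct an Euler system over $L$ from theta classes instead. For
the family $\bh$, their lifting theorem also appeals to \cite{BSTW}.

Several of our steps adapt known ideas. That twisting and Atkin--Lehner operators induce the complex
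multiplication on a CM factor of a modular Jacobian is classical, and goes back to Shimura
(cf.~\cite{Sh}). The comparison of Petersson norms of CM forms with Katz's measure is due to Hida and
Tilouine \cite{HT}. To our recollection, lifts to partially compactified cohomology like the one in (b)
also appear in the work of Loeffler and Rivero \cite{LR}. The signed construction follows Kobayashi
\cite{Ko} and Pollack \cite{Po}, and the use of antisymmetry to get the signed local condition is taken
from B\"uy\"ukboduk and Lei \cite{BL}.

\subsection{Structure of the paper}
Section~\ref{s:prelim} defines the regulator maps and the $p$-adic $L$-functions. Parts (a) and (c) of
Theorem~\ref{three} are proved in \S\ref{s:CM}, and part (b) in \S\ref{s:BF}. Theorem~\ref{main} is
deduced in \S\ref{s:ord} for ordinary $p$ and in \S\ref{s:ss} for supersingular $p$.

\section{Notation and preliminaries}\label{s:prelim}
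This section fixes normalisations and states the standard results that we need. Frobenius elements are
arithmetic. Global Galois cohomology is taken with ramification allowed at $NDp$. With coefficients
in $T\otimes\Lambda$ all classes are unramified outside $p$, which explains the notation $O_L[\frac1p]$.

\subsection{Iwasawa algebras}
Let $\Gamma^-\subset\Gamma_L$ be the subgroup fixing the cyclotomic $\Z_p$-extension. Put
$A=\Z_p[\![\Gamma^-]\!]$ and $K=\mathrm{Frac}(A)$. For $w\mid p$ the cyclotomic character identifies the
inertia subgroup $I_w\subset\Gamma_L$ with $1+p\Z_p$. Hence
\[
\Gamma_L=\Gamma^-\times I_w,\qquad \Lambda=A[\![X_w]\!],
\]
where $1+X_w\in I_w$ corresponds to $1+p$. Let $\CO$ be the ring of rigid analytic functions on the
open bidisc of characters of $\Gamma_L$. Writing $\Phi_t$ for the $p^t$-th cyclotomic polynomial in
$1+X_w$, put
\[
\ell_w=\frac{\log(1+X_w)}{\log(1+p)},\qquad
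\log^+_w=\frac1p\prod_{k\ge1}\frac{\Phi_{2k}}p,\qquad
\log^-_w=\frac1p\prod_{k\ge1}\frac{\Phi_{2k-1}}p .
\]
Then
\begin{equation}\label{ell}
\ell_w\in\Z_p^\times\cdot p\,X_w\log_w^+\log_w^- .
\end{equation}

\subsection{The CM family}
Let $\Theta:G_L\to\Gamma^-\subset A^\times$ be the inverse of the projection along $I_\vb$. It is
unramified outside $v$, and $\Lambda$ is the cyclotomic deformation of $A(\Theta)$. The series
\[
\bh=\sum_{(\mathfrak a,v)=1}\Theta(\mathfrak a)\,q^{\mathrm N\mathfrak a}
\]
is a primitive Hida family of tame level $D$ and tame character $\chi_L$, with $a_p(\bh)=\Theta(\vb)$.

A point $x:A\to\bar\Q_p$ has \emph{weight $m+1\ge2$ and conductor $p^r$} if $\psi=x\circ\Theta$
satisfies $\psi((a))=a^m\varepsilon(a)$, for a character $\varepsilon$ of $O_{L,v}^\times=\Z_p^\times$ of
conductor $p^r$. Let $h_x$ be the newform attached to $\psi$. It has level $Dp^r$ and primitive
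character $\chi_L\varepsilon$. We call $x$ \emph{crystalline} if $r=0$. The crystalline points accumulate
at the trivial character. There are infinitely many points of weight two, and all have $r\geq1$.

Let $\langle f,f\rangle$ be the Petersson norm of a newform $f$ on $\Gamma_1$ of its level, not divided by the
volume. For $f$ of weight $m+1$, level $M$ and primitive character, Rankin's method gives
\[
\langle f,f\rangle=\frac{m!\,M^2}{\pi(4\pi)^{m+1}}\,L^{(M)}(1,\mathrm{Ad}\,f),
\]
with the Euler factors at $M$ omitted \cite[Thm.~5.1]{Hi}. For $f=h_x$ the adjoint $L$-function is
$L(s,\chi_L)L(s,\psi^c/\psi)$, and omitting these factors multiplies its value at $1$ by $\phi(M)/M$. With
$w_L=\#O_L^\times$, a $p$-adic unit, the class number formula now gives
\begin{equation}\label{pet}
\frac{\langle h_x,h_x\rangle}{\phi(p^r)}
=2\sqrt D\,\frac{\phi(D)h_L}{w_L}\cdot\frac{p^r\,m!}{(4\pi)^{m+1}}\,L(1,\psi^c/\psi).
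\end{equation}

\subsection{CM periods and the Katz $p$-adic $L$-function}\label{s:katz}
Trivialise $\Z_p(1)$ by $(e^{2\pi i/p^n})_n$. For a projective curve $C$ over $\bar\Q$ we identify
$H^1(C,\Z_p(1))$ with $H^1(C(\C),\Z)\otimes\Z_p$, and write
\[
\HT:H^1(C,\Z_p(1))\otimes\C_p\to H^0(C,\Omega^1)\otimes\C_p
\]
for the Hodge--Tate map. It commutes with pull-back.

Let $B_0$ be an elliptic curve with CM by $O_L$, over a number field where it has good reduction above
$p$. Let $\omega_0$ be a N\'eron differential above $p$, with period lattice $\Omega_\infty O_L$. The Betti
class $y_0=[\omega_0]/\Omega_\infty$ has coefficients in $O_L$. Its $p$-adic image generates the
$\vb$-adic Tate module of $B_0$, which is unramified above $v$. The $p$-adic period
$\Omega_p\in W(\bar\F_p)^\times$ is given by
\begin{equation}\label{Omega}
\HT(y_0)=\omega_0/\Omega_p .
\end{equation}

For functions on the set of weight two points, write $F\sim F'$ if there is $u\in(A^\ur)^\times$ with
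$F(x)=u(x)F'(x)$ for almost all $x$. For example $\varepsilon(a)\sim1$ for a fixed $a\in\Z_p^\times$. For a
newform $f$ of level prime to $p$ with ordered roots $(\alpha_f,\beta_f)$ at $p$, put
$e(f)=(1-\beta_f/\alpha_f)(1-\beta_f/p\alpha_f)$. For $h_x$ the first root is $\psi(\vb)$.

Restricting Katz's measure to the characters $\psi^c\psi^{-1}\mathrm N^{-1}$ gives the following
(\cite[Thm.~II]{HT}, \cite[II.4.14]{dS}). We write $\mathfrak g$ for a Gauss sum.

\begin{thm}[Katz]\label{katz}
There is $\CK\in A^\ur$ such that
\begin{align*}
\CK(x)&=e(h_x)\,m!\Bigl(\frac{2\pi}{\sqrt D}\Bigr)^{m-1}
\Bigl(\frac{\Omega_p}{\Omega_\infty}\Bigr)^{2m}L(1,\psi^c/\psi)&&\text{at crystalline points,}\\
\CK(x)&\sim\frac{p^r\,\mathfrak g(\varepsilon)}{\psi(\vb)^{2r}}
\Bigl(\frac{\Omega_p}{\Omega_\infty}\Bigr)^{2}L(1,\psi^c/\psi)&&\text{at points of weight two.}
\end{align*}
\end{thm}

\subsection{Regulator maps}\label{s:reg}
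Let $\omega$ be a N\'eron differential of $E$. Let $\varphi$ be the Frobenius and $[\,,]$ the cup product
on $H^1_{\rm dR}(E/\Q_p)$, the dual of $D_{\rm cris}(V)$. Let $\alpha,\beta$ be the roots of $X^2-a_pX+p$,
with $\alpha$ a unit if $p$ is ordinary. The letter $\gamma$ denotes $\alpha$ in the ordinary case, and
either root otherwise. The vector
\begin{equation}\label{eta}
\eta_\gamma=\frac{\varphi\omega-(p/\gamma)\,\omega}{[\omega,\varphi\omega]}
\end{equation}
satisfies $\varphi\eta_\gamma=\gamma\eta_\gamma$ and $[\omega,\eta_\gamma]=1$.

As a $G_{L_w}$-module, $\Lambda=A[\![X_w]\!]$ is the cyclotomic deformation of $A(\mu_w)$ for an
unramified character $\mu_w$. The module $D(\mu_w)=A^\ur(\mu_w)^{G_{L_w}}$ is free of rank one over $A$.
Once a basis of it is chosen, Perrin-Riou's regulator is a $\Lambda$-linear map
\[
\sL_w:H^1(L_w,T\otimes\Lambda)\to\CO\otimes D_{\rm cris}(V),
\]
which interpolates the Bloch--Kato dual exponential and logarithm \cite[\S4 and App.~B]{LZ14}. At $\vb$
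we allow a basis over $A^\ur$, and the maps below then take values in $\Lambda^\ur$. We often omit
$\loc_w$ from the notation.

\subsubsection{The ordinary case}
Let $0\to T^+\to T\to T^-\to0$ be the ordinary filtration. The unramified modules $T^-\otimes A(\mu_w)$ and
$T^+(-1)\otimes A(\mu_w)$ have no Galois invariants. By \cite[Thm.~8.2.3]{KLZ} their regulators are
therefore integral and injective, with pseudo-null cokernel. So
\[
\Col_w^\ord=\langle\sL_w,\eta_\alpha\rangle
\]
takes values in $\Lambda$, and its kernel $H^1_\ord$ is the image of $H^1(L_w,T^+\otimes\Lambda)$. We let
$\Log_w^\ord:H^1_\ord\to\Lambda$ be the regulator of $T^+(-1)\otimes A(\mu_w)$, twisted back and paired
with $\omega$. Twisting by the cyclotomic character multiplies a regulator by $\ell_w$
\cite[\S4]{LZ14}, so
\begin{equation}\label{Logord}
\langle\sL_w,\omega\rangle=\ell_w\,\Log_w^\ord\quad\text{on }H^1_\ord .
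\end{equation}

\subsubsection{The supersingular case}
Here $\gamma^2=-p$. Put $m^+_{\gamma,w}=\gamma\log^-_w$ and $m^-_{\gamma,w}=\log_w^+$. The signed Coleman
maps $\Col_w^\pm:H^1(L_w,T\otimes\Lambda)\to\Lambda$ are characterised by
\begin{equation}\label{Colpm}
\langle\sL_w,\eta_\gamma\rangle=m^+_{\gamma,w}\Col^+_w+m^-_{\gamma,w}\Col^-_w
\qquad(\gamma=\alpha,\beta).
\end{equation}
Their existence is a purely local result. The cyclotomic regulator factors through
$(\varphi^*\mathbb N(T))^{\psi=0}$, where $\mathbb N(T)$ is the Wach module, and every element of that
module has an expansion \eqref{Colpm} with integral coefficients \cite[\S\S3, 5]{LLZ10}. This recovers
the maps of \cite{Ko}. Twisting by $\mu_w$ tensors the module with $D(\mu_w)\cong A$
(\cite[\S4]{LZ14}; cf.~\cite[\S2]{BL}). Put $H^1_\pm=\ker\Col_w^\pm$.

\begin{lem}\label{divX}
If $z\in H^1_\pm$, then $X_w$ divides $\Col_w^\mp(z)$.
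\end{lem}

\begin{proof}
On the locus $X_w=0$ the interpolation formula reads
\[
\langle\sL_wz,\eta_\gamma\rangle
=\frac{1-u/\gamma}{1-\gamma/pu}\,\langle\exp^*z,\eta_\gamma\rangle
=\frac{(p-1)+\gamma(u+u^{-1})}{p+u^{-2}}\,\langle\exp^*z,\eta_\gamma\rangle ,
\]
where $u\in\Gamma^-$ is the Frobenius of $D(\mu_w)$. The last pairing does not depend on $\gamma$,
because $\exp^*z$ is orthogonal to $\omega$. As $\log^\pm_w=1/p$ on this locus, \eqref{Colpm} gives
\[
(u+u^{-1})\Col^-_w(z)\equiv(p-1)\Col_w^+(z)\pmod{X_w}.
\]
Both coefficients are units.
\end{proof}

We may therefore define $\Log_w^\pm=\pm X_w^{-1}\Col_w^\mp:H^1_\pm\to\Lambda$. Thus $\Log^\pm_w$ is the one
remaining coordinate of $\sL_w$ on $H^1_\pm$, with its forced zeros removed. The maps $\Col^\pm_w$ are
surjective and the maps $\Log^\pm_w$ bijective, by \cite[Prop.~1.2]{KP} and Nakayama's lemma, although we
shall not use this.

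\subsection{The $p$-adic $L$-functions}\label{s:L}
Regard a character of $\Gamma_L=\Gamma^-\times I_\vb$ as a pair $(x,s-1)$, where $s$ is a character of
$\Z_p^\times$, written additively. Let $L_p(g_\gamma,\bh)\in\CO$ and $L_p(\bh,g)\in K\otimes_A\Lambda$ be the
Rankin--Selberg $p$-adic $L$-functions in which the first form has the larger weight. We normalise them as
in \cite[Thm.~2.7.4]{KLZ} and \cite[Prop.~2.10, Thm.~6.3]{Lo}. Thus for forms $f_1,f_2$ of level prime
to $p$ and weights $k_1,k_2$, and for $k_2\le j<k_1$,
\[
L_p(f_1,f_2,j)=\frac{\CE(f_1,f_2,j)}{e(f_1)}\cdot
\frac{(j-1)!\,(j-k_2)!\,i^{k_1-k_2}}{\pi^{2j+1-k_2}\,2^{2j+k_1-k_2}\langle f_1,f_1\rangle}\,L(f_1,f_2,j),
\]
where, in terms of the roots $\alpha_i,\beta_i$ of $f_i$,
\[
\CE(f_1,f_2,j)=\Bigl(1-\frac{p^{j-1}}{\alpha_1\alpha_2}\Bigr)\Bigl(1-\frac{p^{j-1}}{\alpha_1\beta_2}\Bigr)
\Bigl(1-\frac{\beta_1\alpha_2}{p^j}\Bigr)\Bigl(1-\frac{\beta_1\beta_2}{p^j}\Bigr).
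\]
With $\Omega_{E/L}=\int_{E(\C)}|\omega\wedge\bar\omega|$, put
\begin{equation}\label{defL}
\CL_\gamma=e(g_\gamma)\,\frac{8\pi^2\langle g,g\rangle}{\Omega_{E/L}}\,L_p(g_\gamma,\bh),\qquad
\CL_p^\Gr(E_{/L})=\frac{\phi(D)h_L}{w_L}\,\CK\cdot L_p(\bh,g).
\end{equation}

Let $\chi$ have finite order and conductor $v^a\vb^b$ with $a,b>0$, and let $\mathfrak g(\chi)$ be the
product of its two local Gauss sums. By \cite[Prop.~2.12]{Lo},
\[
\CL_\gamma(\chi)=i\,\gamma^{-a-b}\,\mathfrak g(\chi)\,L(E_{/L},\chi^{-1},1)/\Omega_{E/L}.
\]
In the ordinary case $\CL_p^\ord(E_{/L})=\CL_\alpha$. In the supersingular case $\CL_p^\pm(E_{/L})$ is the element
of $\Lambda$ such that
\begin{equation}\label{Lpm}
\CL_\gamma(\chi)=m^\pm_{\gamma,v}(\chi)\,m^\pm_{\gamma,\vb}(\chi)\,\CL_p^\pm(E_{/L})(\chi)
\end{equation}
whenever $a-1$ and $b-1$ are positive and both even (for $+$) or both odd (for $-$). These characters are
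Zariski dense, so there is at most one such element. Its existence is known (cf.~\cite{Lei}), and also
follows from \S\ref{s:ss}.

By \eqref{pet} and Theorem~\ref{katz}, at a crystalline point $x$ and for $2\le j\le m$ we have
\[
\CL_p^\Gr(E_{/L})(x,j-1)=\CE(h_x,g,j)\,(j-1)!\,(j-2)!\,\frac{i^{m-1}(2\pi)^{2m+1-2j}}{D^{m/2}}
\Bigl(\frac{\Omega_p}{\Omega_\infty}\Bigr)^{2m}L(h_x,g,j).
\]
So this is the usual Greenberg $p$-adic $L$-function, normalised by CM periods.

\section{The CM Hida family}\label{s:CM}
In this section we determine the Tate lattice of $\bh$ and compute its period.

\subsection{Ohta's theorems}
We use the model of $Y_1(M)$ which classifies elliptic curves with a point of order $M$. Put
$H_r=H^1(X_1(Dp^r)_{\bar\Q},\Z_p(1))$, with intersection pairing $(\,,)$. Let $W_r$ be the involution
$\tau\mapsto-1/Dp^r\tau$. Let $T'_\ell$ and $U'$ be the dual Hecke operators, and $H$ the inverse limit
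of the $U'$-ordinary parts of the $H_r$. It is a module over Hida's cuspidal Hecke algebra $\fh$, which is
finite and flat over the algebra $\Lambda_0=\Z_p[\![\Z_p^\times]\!]$ of diamond operators at $p$. The module
$S$ of ordinary $\Lambda_0$-adic cusp forms is dual to $\fh$ under $(t,F)\mapsto a_1(tF)$. For $f$ of weight
two, put $\omega_f=2\pi if(\tau)d\tau$.

The weight of $\bh$ makes $A$ a finite flat $\Lambda_0$-algebra, and subscripts will denote base change.
For a weight two point $x$ of conductor $p^r$, let $y\mapsto y_x$ be the specialisation
$H_{A^\ur}\to H_r\otimes\C_p$. It is the projection to level $r$, followed by the idempotent of the
diamond character determined by $x$.

The following is due to Ohta \cite{Oh}, building on work of Hida and Mazur--Wiles. See
\cite[\S\S1.6--1.8]{FK} and \cite[\S\S7.2, 7.4]{KLZ} for the present conventions.

\begin{thm}\label{ohta}\hfill
\begin{itemize}
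\item[(i)] There is an exact sequence $0\to F^+\to H\to F^-\to0$ of $\fh[G_{\Q_p}]$-modules, all finite
projective over $\Lambda_0$. The module $F^+$ is free of rank one over $\fh$, and $F^-$ is unramified.
\item[(ii)] There is a perfect pairing $\{\,,\}:H\times H\to\Lambda_0$ for which $\fh$ is self-adjoint and
$F^+$ is its own annihilator.
\item[(iii)] There is an $\fh$-linear surjection $\ES:H^\ur\to S^\ur$ with kernel $(F^+)^\ur$.
\item[(iv)] At a weight two point $x$ of conductor $p^r$,
\[
\{y',y\}(x)=\phi(p^r)\,(y'_x,W_rU'^{\,r}y_x),\qquad
\omega_{\ES(y)(x)}=\phi(p^r)\,\HT(W_rU'^{\,r}y_x).
\]
\end{itemize}
\end{thm}

\noindent The normalisations of (iv) in the literature differ by units, which will not matter.

\subsection{The Tate lattice}
Since $\bh$ is primitive, it defines an idempotent $1_\bh\in\fh_K$ with $1_\bh\fh_K=K$. Put
\[
\BV=1_\bh H_K,\qquad \BT=1_\bh H_A\subset\BV .
\]
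Thus $\BT$ is the torsion-free quotient of $H\otimes_\fh A$. By strong multiplicity one, $\BV$ is the
generalised eigenspace in $H_K$ on which $T'_\ell=a_\ell(\bh)$ for $\ell\nmid Dp$ and the tame diamond
operators $\langle d\rangle_D$ act by $\chi_L(d)$. As a $G_L$-module it is the sum of two lines
$\BV_\Theta$ and $c\BV_\Theta$, with distinct characters $\Theta$ and $\Theta^c$.

Fix an $\fh$-basis $e_0$ of $F^+$ and put $e=1_\bh e_0$. As $\Theta$ is ramified at $v$ and $F^-$ is not,
$\BV_\Theta=Ke$.

\begin{lem}\label{split}
$\BT=(\BT\cap\BV_\Theta)\oplus c(\BT\cap\BV_\Theta)$.
\end{lem}

\begin{proof}
Write points of $Y_1(Dp^r)$ as $(B,P,Q)$, with $P$ of order $D$ and $Q$ of order $p^r$. Fix a primitive
$D$-th root of unity $\zeta$, and define
\[
w_D(B,P,Q)=(B/\langle P\rangle,P^*,Q),\qquad\text{where } e_D(P,P^*)=\zeta .
\]
These are automorphisms of the curves $X_1(Dp^r)$ over $\Q(\mu_D)$, compatible as $r$ varies. They commute
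with the diamond operators at $p$ and invert those at $D$. An isogeny of degree $\ell$ raises the Weil
pairing to the $\ell$-th power. Hence conjugation by $w_D$ multiplies $T'_\ell$ by
$\langle\ell\rangle_D^{\pm1}$ for $\ell\nmid Dp$, and multiplies $U'$ by $\langle p\rangle_D^{\pm1}$. In
particular $w_D$ is an automorphism of $H_A$. Since $a_\ell(\bh)\chi_L(\ell)=a_\ell(\bh)$, it commutes with
$1_\bh$. So $w_D$ is an automorphism of $\BT$.

If $\sigma\in G_\Q$ sends $\zeta$ to $\zeta^d$, then $\sigma w_D\sigma^{-1}=\langle d\rangle_D^{\pm1}w_D$. On
$\BV$ this reads
\[
\sigma w_D=\chi_L(\sigma)\,w_D\,\sigma .
\]
Therefore $w_D$ acts by a scalar $u\in K$ on $\BV_\Theta$, and by $-u$ on $c\BV_\Theta$. Both $w_D$ and its
inverse preserve the finitely generated module $\BT$, and $A$ is normal, so $u\in A^\times$. As $p$ is odd,
the projectors $(1\pm u^{-1}w_D)/2$ onto the two lines preserve $\BT$.
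\end{proof}

\begin{lem}\label{sat}
$\BT\cap\BV_\Theta=Ae$.
\end{lem}

\begin{proof}
Let $\mathfrak c=\{a\in A:a1_\bh\in\fh_A\}$, a non-zero ideal. Suppose that $1_\bh y=\lambda e$ with
$y\in H_A$ and $\lambda\in K$. For $a\in\mathfrak c$ we have
\[
a\lambda1_\bh e_0=(a1_\bh)y\in H_A\cap F_K^+=F_A^+=\fh_Ae_0,
\]
because $F_A^-$ is torsion-free. Hence $a\lambda\in\mathfrak c$. Thus $\lambda\mathfrak c\subset\mathfrak c$,
so $\lambda$ is integral over $A$ and lies in $A$.
\end{proof}

The two lemmas prove Theorem~\ref{three}(a):
\begin{equation}\label{ind}
\BT=Ae\oplus A\,ce\cong\mathrm{Ind}_{G_L}^{G_\Q}A(\Theta).
\end{equation}

\subsection{The period}
Extend scalars to $\mathrm{Frac}(A^\ur)$, and define a functional $\eta_\bh$ on $\BV$ by
$\ES(y)=\eta_\bh(y)\,\bh$. Its kernel is $\BV_\Theta$. Put
\[
\delta=ce/\eta_\bh(ce),\qquad \omega_\bh=\{\,\cdot\,,\delta\}\ \text{ on }\BV_\Theta .
\]
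The functionals $\eta_\bh$ and $\omega_\bh$ are those of \cite[Prop.~10.1.1]{KLZ}. By Theorem~\ref{ohta},
$F\mapsto\{e_0,\ES^{-1}F\}$ is a Hecke generator of the dual of $S^\ur$. It is therefore $F\mapsto a_1(tF)$
for a unit $t\in\fh^\ur$. Taking $F=\bh$ shows that
\begin{equation}\label{omegaunit}
\omega_\bh(e)\in(A^\ur)^\times .
\end{equation}

The next proposition is Theorem~\ref{three}(c).

\begin{prop}\label{period}
The element $\phi(D)h_L\,\CK\cdot\eta_\bh(ce)$ is a unit of $A^\ur$.
\end{prop}

\begin{proof}
We have $\{c\delta,\delta\}=\omega_\bh(e)/\eta_\bh(ce)$. A non-zero element of $A^\ur$ has finitely many
zeros. So by \eqref{omegaunit} it suffices to prove
\begin{equation}\label{goal}
\{c\delta,\delta\}(x)\sim\phi(D)h_L\,\CK(x).
\end{equation}
Let $x$ be a weight two point, of conductor $p^r$, at which $\delta$ has no pole. Write $h=h_x$,
$a=\psi(\vb)$ and $n=\phi(p^r)$.

We first identify $\delta_x$. By Shimura's theorem \cite[Thm.~1]{Sh}, the abelian variety attached to $h$ is
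isogenous over $\bar\Q$ to a power of $B_0$. Hence $\omega_h=\sum a_if_i^*\omega_0$, with $a_i\in\bar\Q$ and
morphisms $f_i:X_1(Dp^r)\to B_0$. So the Betti class
\[
y=[\omega_h]/\Omega_\infty=\sum a_if_i^*y_0
\]
has algebraic coefficients. In $H_r\otimes\bar\Q_p$ it is fixed by an open subgroup of the inertia group at
$v$, and $\HT(y)=\omega_h/\Omega_p$ by \eqref{Omega}.

Both $W_ry$ and $\delta_x$ lie in the two-dimensional eigenspace where $T'_\ell=a_\ell(h)$. Since $\psi$ has
infinite order on inertia at $v$, both lie on the line where $G_L$ acts by $\psi^c$. So they are
proportional. As $\ES(\delta)=\bh$, Theorem~\ref{ohta}(iv) gives $\HT(na^rW_r\delta_x)=\omega_h$. Therefore
\[
na^r\,W_r\delta_x=\Omega_p\,y,\qquad
\{c\delta,\delta\}(x)=\frac{\Omega_p^2}{na^r}\,(cW_ry,y).
\]

The last pairing can be computed over $\C$. Let $h^*$ be the form with the complex conjugate coefficients.
Since the character of $h$ is primitive, \cite[Thm.~2.1]{AL} gives $W_r\omega_h=\lambda\,\omega_{h^*}$ with
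\[
\lambda=\pm\frac{\mathfrak g(\chi_L\varepsilon)}{a_{Dp^r}(h)}
=\pm\frac{\varepsilon(D)\,\mathfrak g(\chi_L)}{a_D(h)}\cdot\frac{\mathfrak g(\varepsilon)}{a^r}
\sim\frac{\mathfrak g(\varepsilon)}{a^r}.
\]
Here the sign does not depend on $x$, and we used $\chi_L(p)=1$ and $a_D(\bh)\in A^\times$. Up to sign,
$c$ acts on Betti cohomology through $\tau\mapsto-\bar\tau$, which carries $\omega_{h^*}$ to
$\overline{\omega_h}$. Also $\int\overline{\omega_h}\wedge\omega_h=8\pi^2i\langle h,h\rangle$. Hence, by
\eqref{pet},
\[
\{c\delta,\delta\}(x)\sim\frac{\mathfrak g(\varepsilon)}{a^{2r}}
\Bigl(\frac{\Omega_p}{\Omega_\infty}\Bigr)^2\frac{8\pi^2\langle h,h\rangle}{n}
\sim\phi(D)h_L\,\frac{p^r\mathfrak g(\varepsilon)}{a^{2r}}
\Bigl(\frac{\Omega_p}{\Omega_\infty}\Bigr)^2L(1,\psi^c/\psi).
\]
By Theorem~\ref{katz} this is \eqref{goal}.
\end{proof}

\begin{remark}
By \eqref{ind}, $\eta_\bh(ce)^{-1}$ generates the cuspidal congruence ideal of $\bh$. So the proposition
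computes that ideal without a main conjecture. The factor $\phi(D)$ reflects the tame level
$\Gamma_1(D)$, and it cancels against the Petersson norm in \eqref{defL}.
\end{remark}

\section{Beilinson--Flach elements}\label{s:BF}
In this section we recall the Beilinson--Flach elements, show that they come from $\BT$, and write their
reciprocity laws over $L$.

\subsection{The lattice of the newform}
Let $V_g$ be the $g$-isotypic quotient of $H^1(Y_1(N)_{\bar\Q},\Q_p(1))$, and $T_g\subset V_g$ the image of
the integral cohomology. Choose $\pi:X_1(N)\to E$, write $\pi^*\omega=c_\pi\omega_g$, and put
$j_E=c_\pi^{-1}\pi_*:V_g\xrightarrow{\sim}V$. This is the isomorphism under which $\omega$ pulls back to
$\omega_g$. The following is well known (cf.~\cite{Wu}).

\begin{lem}\label{lattice}
There is a curve $E_\bullet$ isogenous to $E$ with $j_{E_\bullet}(T_g)=T_pE_\bullet$. If $E[p]$ is irreducible,
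then $j_E(T_g)=T$.
\end{lem}

\begin{proof}
Let $E_1$ be the optimal quotient of $J_1(N)$ attached to $g$. Its Manin constant divides that of the
$\Gamma_0(N)$-optimal curve, so it is prime to $p$ \cite[Cor.~4.1]{Ma}. Hence $j_{E_1}(T_g)\supset T_pE_1$.
The quotient is unramified at $p$, because the cusps are defined over $\Q(\mu_N)$. View it as a subgroup
of $E_1$, and let $E_\bullet$ be the quotient curve. The formal group of $E_1$ has no unramified torsion, as
$p>2$. So $E_1\to E_\bullet$ is \'etale at $p$, and preserves N\'eron differentials up to a $p$-adic unit. This
proves the first assertion. If $E[p]$ is irreducible, there is an isogeny $E_\bullet\to E$ of degree prime to $p$.
\end{proof}

\subsection{The classes}\label{s:classes}
Put $M=ND$, and fix an integer $d>1$ prime to $6Mp$ with $d\equiv1\pmod p$ and $\chi_L(d)=-1$. For
$n,r\ge1$ let $\mathcal C=Y(p^n,Mp^{n+r})$. It classifies triples $(B,P,Q)$, where $(P,Q)$ embeds
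$\Z/p^n\times\Z/Mp^{n+r}$ in the elliptic curve $B$. The Weil pairing $e_{p^n}(P,Mp^rQ)$ makes $\mathcal C$ a
curve over $\Z[1/Mp,\mu_{p^n}]$. The Siegel unit ${}_dg_{0,1/Mp^{n+r}}$ on $\mathcal C$ depends only on
$(B,Q)$. With $P'=P+Mp^rQ$, there are finite maps $s,s':\mathcal C\to Y_1(Mp^r)$ given by
\[
s(B,P,Q)=(B/\langle P\rangle,p^nQ),\qquad s'(B,P,Q)=(B/\langle P'\rangle,p^nQ).
\]
The Beilinson--Flach element
\[
\xi_{n,r}\in H^3\bigl(Y_1(Mp^r)^2_{\Z[1/Mp,\mu_{p^n}]},\Z_p(2)\bigr)
\]
is the push-forward along $(s,s')$ of the Kummer class of the Siegel unit. These elements are compatible
as $r$ varies, and $\cores\xi_{n+1,r}=(U'\times U')\xi_{n,r}$ (\cite[\S3]{LLZ14}, \cite[\S5]{KLZ}).

Let $\mathrm{pr}:Y_1(Mp^r)\to Y_1(Dp^r)$ be the natural map, and define $\pi_1,\pi_2:Y_1(Mp^r)\to Y_1(N)$ by
\[
\pi_1(B,R)=(B,Dp^rR),\qquad \pi_2(B,R)=(B/\langle Mp^{r-1}R\rangle,Dp^{r-1}R).
\]
Let $\BH\supset\BT$ be the lattice in $\BV$ defined like $\BT$, but with the open curves $Y_1(Dp^r)$.
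Push $\xi_{n,r}$ forward along $\pi_i\times\mathrm{pr}$. The target is affine, so the Hochschild--Serre and
K\"unneth maps give a Galois cohomology class with coefficients in $H^1\otimes H^1$. Take the limit over $r$
of the ordinary parts in the second factor, project to $T_g\otimes\BH$, and multiply by $a_p(\bh)^{-n}$. For
$i=1,2$ this yields classes
\[
b_n,\ b_n'\in H^1(\Q(\mu_{p^n}),T_g\otimes\BH).
\]
On $T_g$ we have $\pi_{1*}U'=a_p\pi_{1*}-\pi_{2*}$ and $\pi_{2*}U'=p\,\pi_{1*}$. Hence
\begin{equation}\label{norm}
\cores b_{n+1}=a_pb_n-b_n',\qquad \cores b'_{n+1}=p\,b_n ,
\end{equation}
and the classes $b_{\gamma,n}=\gamma^{-n}(b_n-\gamma^{-1}b_n')$ are norm compatible.

The next proposition is Theorem~\ref{three}(b).

\begin{prop}\label{closed}
The images of $b_n$ and $b_n'$ in $H^1(\Q(\mu_{p^n}),T_g\otimes\BH/\BT)$ are zero.
\end{prop}

\begin{proof}
Put $Y=Y_1(N)$ and $X=X_1(Dp^r)$. Since $\pi_is:\mathcal C\to Y$ is finite, so is
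\[
(\pi_is,\mathrm{pr}\,s'):\mathcal C\to Y\times X .
\]
Pushing the Kummer class forward along this map gives $\tilde\xi\in H^3(Y\times X,\Z_p(2))$. Its restriction to
$Y\times Y_1(Dp^r)$ is $(\pi_i\times\mathrm{pr})_*\xi_{n,r}$.

Let $q:Y\times X\to Y$ be the projection, and $\iota$ the section given by a rational cusp. Replace
$\tilde\xi$ by $\tilde\xi-\iota_*q_*\tilde\xi$. This leaves the restriction unchanged, and now $q_*\tilde\xi=0$.
Over $\bar\Q$ we have $H^3(Y\times X)=H^1(Y)\otimes H^2(X)$, on which $q_*$ is injective. So $\tilde\xi$ is
geometrically trivial, and it defines a Galois cohomology class with coefficients in
$H^1(Y_{\bar\Q})\otimes H^1(X_{\bar\Q})(2)$. This class lifts the one attached to the open curves. The latter
therefore vanishes modulo $H^1(X_{\bar\Q})$ for every $r$, and we pass to the limit.
\end{proof}

By \eqref{ind} and Shapiro's lemma, the cyclotomic Iwasawa cohomology of $T\otimes\BT$ over $\Q$ is
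$H^1(O_L[\frac1p],T\otimes\Lambda)$. The components of $\loc_p$ along $e$ and $ce$ become $\loc_v$ and
$\loc_\vb$. We make these identifications from now on.

\subsection{Explicit reciprocity laws}
Let $x$ be crystalline. The specialisations at $x$ of the classes $j_E(b_{\gamma,n})$ define a cyclotomic
distribution $\mathrm{BF}_{\gamma,x}$ of order $\ord_p\gamma<1$. This is the Beilinson--Flach class of
$(g_\gamma,h_x)$ in \cite{KLZ,LZ16}. We say that
\[
\kappa_\gamma\in H^1(O_L[\tfrac1p],T\otimes\Lambda)\otimes_\Lambda\CO
\]
\emph{represents $\mathrm{BF}_\gamma$} if its fibre at each crystalline $x$ is $\mathrm{BF}_{\gamma,x}$. Let
$\bd\in\Lambda$ be the smoothing factor, with value $d^2-\chi_L(d)d^{2s-m-1}$ at $(x,s-1)$. It is congruent
to $2$ modulo the maximal ideal, so it is a unit.

\begin{thm}[Kings--Loeffler--Zerbes, Loeffler--Zerbes]\label{ERL}
Suppose that $\kappa_\gamma$ represents $\mathrm{BF}_\gamma$. There are a basis of $D(\mu_v)$ and a unit
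$u\in A^\ur$, both independent of $\gamma$, such that
\[
\langle\sL_v\kappa_\gamma,\eta_\gamma\rangle=\bd\,\CL_\gamma,\qquad
\langle\sL_\vb\kappa_\gamma,\eta_\gamma\rangle=0,\qquad
\eta_\bh(ce)\,\langle\sL_\vb\kappa_\gamma,\omega\rangle=u\,\bd\,\ell_\vb\,L_p(\bh,g).
\]
\end{thm}

\begin{proof}
We translate \cite[Props.~8.1.7 and 10.1.1, Thm.~10.2.2]{KLZ} and \cite[Thms.~7.1.2 and 7.1.5]{LZ16}; see also
\cite[Thms.~6.1 and 6.3]{Lo}. These results make no hypothesis on residual representations. Let $F_\gamma^\pm$ be the
graded pieces of the triangulation of $V$ attached to $\gamma$, which is the ordinary filtration if $p$ is
ordinary. On the fibre over a crystalline point, they say the following about the localisation at $p$ of
the Beilinson--Flach class.
\begin{itemize}
\item[(1)] Its projection to $F^-_\gamma\otimes F^-$ is zero.
\item[(2)] The regulator of its $F^-_\gamma\otimes F^+$-component, paired with $\eta_g\otimes\omega_\bh$, is
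$\pm\bd\,e(g_\gamma)L_p(g_\gamma,\bh)$. Here $\eta_g$ is the $\gamma$-eigenvector that pairs to $1$ with
$\omega_g$ on $X_1(N)$.
\item[(3)] The regulator of its $F^+_\gamma\otimes F^-$-component, paired with $\omega_g\otimes\eta_\bh$, is
$\bd\,L_p(\bh,g)$ times a unit of $A$. This is (2) with the two forms interchanged.
\end{itemize}
The sign and the unit come from tame Atkin--Lehner pseudo-eigenvalues, and do not depend on $\gamma$. The
regulators in (2) and (3) are formed after twisting to Hodge--Tate weight zero.

The map $\langle\sL_\vb,\eta_\gamma\rangle$ factors through $F_\gamma^-$, so (1) is the second formula. By
\eqref{omegaunit}, $\pm\omega_\bh$ is the coordinate for a basis of $D(\mu_v)$, and we choose this basis.
Moreover
\[
j_E^*\eta_\gamma=\frac{\deg\pi}{c_\pi^2}\,\eta_g=\frac{8\pi^2\langle g,g\rangle}{\Omega_{E/L}}\,\eta_g .
\]
So (2) is the first formula. In (3) we have $\omega_g=j_E^*\omega$, and $\eta_\bh$ is $\eta_\bh(ce)$ times the
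coordinate for the $A^\ur$-basis $ce$. Undoing the twist introduces $\ell_\vb$, as in \eqref{Logord}. This gives
the third formula. Since the crystalline points accumulate, identities that hold on their fibres hold on
the whole bidisc.
\end{proof}

Proposition~\ref{period} and \eqref{defL} turn the third formula into the following.

\begin{cor}\label{ERL2}
There is a unit $u'\in A^\ur$, independent of $\gamma$, such that
\[
\langle\sL_\vb\kappa_\gamma,\omega\rangle=u'\,\bd\,\ell_\vb\,\CL_p^\Gr(E_{/L}).
\]
\end{cor}

\section{Zeta elements: the ordinary case}\label{s:ord}
In this section $p$ is ordinary. We first treat the modular lattice, and then vary $E$ in its isogeny
class.

\subsection{The construction}\label{s:ordcon}
Suppose that $j_E(T_g)=T$. Since $\alpha$ is a unit, the classes $b_{\alpha,n}$ define a class in the cyclotomic
Iwasawa cohomology of $T\otimes\BH$. By Proposition~\ref{closed} it vanishes modulo $\BT$. So it comes from an
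element
\[
\kappa_E\in H^1(O_L[\tfrac1p],T\otimes\Lambda),
\]
which represents $\mathrm{BF}_\alpha$. Put $\CZ^\ord=\bd^{-1}\kappa_E$. By Theorem~\ref{ERL},
Corollary~\ref{ERL2} and \eqref{Logord},
\[
\Col_v^\ord(\CZ^\ord)=\CL_p^\ord(E_{/L}),\qquad \Col_\vb^\ord(\CZ^\ord)=0,\qquad
\Log_\vb^\ord(\CZ^\ord)=u'\,\CL_p^\Gr(E_{/L}).
\]
We absorb $u'$ in the basis at $\vb$. By Lemma~\ref{lattice}, this proves Theorem~\ref{main} for $E_\bullet$,
and for $E$ itself when $E[p]$ is irreducible.

\subsection{Isogenous curves}
For a general $E$ the same argument applies, once we know that $\mathrm{BF}_\alpha$ has an integral
representative $\kappa_E$. Let $L'$ be the $\Z_p$-extension of $L$ unramified outside $\vb$. We use the
theorem of Gillard \cite{Gi}, extended to $p=3$ in \cite{OV}: \emph{for $F/L$ finite abelian, the maximal
abelian pro-$p$ extension of $FL'$ unramified outside $\vb$ has Galois group finitely generated over $\Z_p$.}

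\begin{lem}\label{mu}
Let $C$ be a $G_L$-module of order $p$, unramified outside $Np$. Then $\loc_\vb$ is injective on
$H^1(L,C\otimes\Lambda)$.
\end{lem}

\begin{proof}
For a quotient $R$ of $\bar\Lambda=\Lambda/p$, let $\mathcal S(R)$ be the kernel of $\loc_\vb$ on
$H^1(L,C\otimes R)$. Take $R=\bar\Lambda/X_v=\F_p[\![\Gal(L'/L)]\!]$. By Poitou--Tate duality and the Euler
characteristic formulas, the rank of $\mathcal S(R)$ equals the corank of the group of classes in
$H^1(L',C^\vee(1))$ that are locally trivial away from $\vb$. That group is finite by Gillard's theorem, so
$\mathcal S(R)$ has rank zero.

Since $H^0(L_\vb,C\otimes R)=0$, the module $\mathcal S(\bar\Lambda)/X_v$ embeds in $\mathcal S(R)$. Hence
$\mathcal S(\bar\Lambda)$ is $\bar\Lambda$-torsion. But $H^1(L,C\otimes\bar\Lambda)$ is torsion-free. Indeed, for a
non-zero non-unit $f$, the group $H^0(L,C\otimes\bar\Lambda/f)$ is killed by the maximal ideal, so it vanishes
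because $\bar\Lambda/f$ has depth one.
\end{proof}

By induction, starting from $E_\bullet$, it suffices to consider an isogeny $f:E'\to E$ of prime degree for which
$\kappa_{E'}$ exists. Write $f^*\omega_E=a\,\omega_{E'}$, so that $j_E=a^{-1}f_*j_{E'}$. If $p\nmid a$, take
$\kappa_E=a^{-1}f_*\kappa_{E'}$.

Otherwise $\deg f=p$ and $a=\pm p$. The dual isogeny $\hat f$ is then \'etale at $p$, and
$j_E=\pm\hat f_*^{-1}j_{E'}$. The module $C=T_pE'/\hat f_*T_pE$ is unramified at $p$, so $(T_pE')^+$ maps to zero
in it. As $\kappa_{E'}$ is ordinary at $\vb$, its image in $H^1(L,C\otimes\Lambda)$ is trivial at $\vb$. That image
is zero by Lemma~\ref{mu}. Thus $\kappa_{E'}=\pm\hat f_*\kappa_E$ for an integral class $\kappa_E$, as required.
This completes the proof of Theorem~\ref{main} in the ordinary case. \qed

\section{Zeta elements: the supersingular case}\label{s:ss}
In this section $a_p=0$. We construct the signed classes, and then read off their properties from
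Theorem~\ref{ERL}.

Inertia at $p$ acts on $E[p]$ through a character of order $p^2-1$. So $j_E(T_g)=T$, and $E[p]$ has no
non-zero invariants over $L(\mu_{p^n})$. By d\'evissage,
\begin{equation}\label{H0}
H^0(L(\mu_{p^n}),T\otimes\mathcal M)=0
\end{equation}
for every pro-$p$ module $\mathcal M$ on which $G_L$ acts through $\Gamma_L$. By Proposition~\ref{closed} and
\eqref{H0}, the classes $b_n$ and $b'_n$ lift uniquely to $H^1(\Q(\mu_{p^n}),T\otimes\BT)$. This group has no
$p$-torsion, and the lifts satisfy \eqref{norm}.

\subsection{A three-term relation}

\begin{lem}\label{threeterm}
For $n\ge1$ we have $b'_{n+1}=\res b_n$. Hence $\cores b_{n+2}=-\res b_n$.
\end{lem}

\begin{proof}
Consider the curve $\mathcal C$ of \S\ref{s:classes} at level $n+1$. For $u\equiv1\pmod{p^n}$ it has the
automorphism
\[
(B,P,Q)\mapsto(B,P+(u-1)P',Q).
\]
This fixes $Q$ and $pP$, sends $P'$ to $uP'$, and raises the Weil pairing to the $u$-th power. So it preserves
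the Siegel unit and $s'$. It also preserves $\pi_2s$, since the elliptic curve underlying $\pi_2s(B,P,Q)$ is
\[
B/(\langle P\rangle+B[p])\cong B/\langle pP\rangle
\]
and its marked point is a multiple of $Q$. Therefore $b'_{n+1}$ is invariant under
$\Gal(\Q(\mu_{p^{n+1}})/\Q(\mu_{p^n}))$. By \eqref{norm},
\[
p\,b'_{n+1}=\res\cores b'_{n+1}=p\res b_n ,
\]
and we may cancel $p$. The second assertion follows from \eqref{norm}.
\end{proof}

\subsection{The signed classes}
Write $X=X_\vb$ and $m_\gamma^\pm=m^\pm_{\gamma,\vb}$. For $t\ge0$ factor $\nu_t=(1+X)^{p^t}-1$ as $\nu_t'\nu_t''$,
where
\[
\nu'_t=X\prod_{\substack{0<k\le t\\ k\equiv t\ (2)}}\Phi_k,\qquad
\nu''_t=\prod_{\substack{0<k<t\\ k\not\equiv t\ (2)}}\Phi_k .
\]
Put $\mathrm H(f)=H^1(L,T\otimes\Lambda/f)$. By \eqref{H0}, for non-zero $f,f'\in\Lambda$ the sequence
\begin{equation}\label{exact}
0\to\mathrm H(f)\xrightarrow{\ f'\ }\mathrm H(ff')\to\mathrm H(f')
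\end{equation}
is exact. Let $z_t\in\mathrm H(\nu_t)$ be the corestriction of $b_{t+1}$ to the $t$-th layer of the cyclotomic
$\Z_p$-extension. Lemma~\ref{threeterm} says that $z_{t+2}$ maps to $-\Phi_{t+1}z_t$ in $\mathrm H(\nu_{t+1})$.

\begin{prop}\label{signed}
There are classes $\kappa^\pm\in H^1(O_L[\frac1p],T\otimes\Lambda)$ such that
$\kappa_\gamma=m^+_\gamma\kappa^++m_\gamma^-\kappa^-$ represents $\mathrm{BF}_\gamma$ for both roots $\gamma$.
\end{prop}

\begin{proof}
We claim that there are classes $y_t\in\mathrm H(\nu_t')$ with
\[
z_t=(-1)^{\lfloor t/2\rfloor+1}\nu_t''\,y_t
\]
such that $y_{t+2}$ reduces to $y_t$. For $t=0,1$ we have $\nu_t''=1$. Suppose that $y_t$ is given. Note that
$\nu''_{t+2}=\Phi_{t+1}\nu_t''$ and $\nu_{t+1}=\nu''_{t+2}\nu_t'$. The image of $z_{t+2}$ in $\mathrm H(\nu_{t+1})$ is
therefore $(-1)^{\lfloor t/2\rfloor}\nu''_{t+2}y_t$, and so its image in $\mathrm H(\nu''_{t+2})$ is zero. By
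\eqref{exact} the class $y_{t+2}$ exists, and by the injectivity in \eqref{exact} it reduces to $y_t$. This proves
the claim. Let $\kappa^+$ and $\kappa^-$ be the limits of the $y_t$ over even and odd $t$ respectively.

Let $\chi$ be a character of $I_\vb$ of order $p^t>1$, and let $\pm$ be the sign of $(-1)^t$. The product formulas
for $\log^\pm$ give
\begin{equation}\label{values}
m_\gamma^\mp(\chi)=0,\qquad
m_\gamma^\pm(\chi)=(-1)^{\lfloor t/2\rfloor+1}\gamma^{-t-1}\nu_t''(\chi).
\end{equation}
Hence $\kappa_\gamma(\chi)=\gamma^{-t-1}z_t(\chi)$. This is the value at $\chi$ of $b_{\gamma,t+1}$, because
$b'_{t+1}$ comes from a lower level. So for crystalline $x$, the fibre of $\kappa_\gamma$ and the class
$\mathrm{BF}_{\gamma,x}$ agree at all such $\chi$. Both have order $1/2$. By \cite[Prop.~2.4.5]{LZ16} their
coordinates in a basis of the rational Iwasawa cohomology are distributions of order $1/2$. Such distributions
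are determined by these values, so the two classes are equal.
\end{proof}

\subsection{Proof of Theorem \ref{main}: the supersingular case}
Put $\CZ^\pm=\bd^{-1}\kappa^\pm$. By \eqref{Colpm} and Proposition~\ref{signed}, for any roots $\gamma,\gamma'$,
\begin{equation}\label{matrix}
\bd^{-1}\langle\sL_w\kappa_{\gamma'},\eta_\gamma\rangle
=\sum_{\circ,\bullet\in\{\pm\}}m^\circ_{\gamma,w}\;\Col_w^\circ(\CZ^\bullet)\;m^\bullet_{\gamma',\vb}.
\end{equation}

\subsubsection*{The prime $v$}
Take $w=v$ and $\gamma'=\gamma$. The left side of \eqref{matrix} is $\CL_\gamma$, by Theorem~\ref{ERL}. At a
character as in \eqref{Lpm}, only the term $\circ=\bullet=\pm$ survives on the right, by \eqref{values}. Hence
$\Col_v^\pm(\CZ^\pm)=\CL_p^\pm(E_{/L})$.

\subsubsection*{The prime $\vb$}
For $w=\vb$, read \eqref{matrix} as an identity of $2\times2$ matrices
$\mathbf B=\mathbf M\mathbf C\mathbf M^{\rm t}$, where $\mathbf M=(m^\circ_\gamma)$ and
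$\mathbf C=(\Col_\vb^\circ(\CZ^\bullet))$. The diagonal of $\mathbf B$ vanishes by Theorem~\ref{ERL}. By \eqref{eta}
we have $\eta_\alpha-\eta_\beta=(\alpha-\beta)\,\omega/[\omega,\varphi\omega]$. So Corollary~\ref{ERL2} gives
\[
\mathbf B_{\alpha\beta}=-\mathbf B_{\beta\alpha}
=\frac{\alpha-\beta}{[\omega,\varphi\omega]}\,u'\,\ell_\vb\,\CL_p^\Gr(E_{/L}).
\]
Thus $\mathbf B$ is alternating. Since $\det\mathbf M=(\alpha-\beta)\log_\vb^+\log_\vb^-$ is non-zero, $\mathbf C$ is
alternating too. In particular $\Col^\pm_\vb(\CZ^\pm)=0$, that is,
$\CZ^\pm\in H^1_{\mathrm{rel},\pm}(O_L[\frac1p],T\otimes\Lambda)$.

The off-diagonal entries satisfy
\[
\Col_\vb^-(\CZ^+)=-\Col_\vb^+(\CZ^-)=-\frac{\mathbf B_{\alpha\beta}}{\det\mathbf M}
=-\frac{u'\,\ell_\vb}{[\omega,\varphi\omega]\log^+_\vb\log^-_\vb}\,\CL_p^\Gr(E_{/L}).
\]
As $E$ is supersingular, $\omega$ and $\varphi\omega/p$ form a basis of $H^1_{\rm dR}(E/\Z_p)$. Hence
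$[\omega,\varphi\omega]\in p\Z_p^\times$. By \eqref{ell}, the right side is therefore $u''X\,\CL_p^\Gr(E_{/L})$ with
$u''\in(A^\ur)^\times$. Absorbing $u''$ in the basis at $\vb$, we obtain
\[
\Log_\vb^+(\CZ^+)=\Log_\vb^-(\CZ^-)=\CL_p^\Gr(E_{/L}).
\]
This completes the proof of Theorem~\ref{main}. \qed

\end{document}
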